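\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Z}{{\mathbb{Z}^2_*}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title[Small Scales by a Change of Variables]{The Small Scales of the
Stochastic Navier-Stokes Equations by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mattingly and Suidan that the two
dimensional stochastic Navier-Stokes equations, with any amount of
hyperviscosity, have transition measures equivalent to those of their
linearization. We write the solution at time $t$ as the endpoint of a
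transformed Ornstein-Uhlenbeck path. The transformation has an explicit
inverse, and one deterministic enstrophy estimate constructs both maps. No
moment, tail or entropy bound for the nonlinear equation is needed.

The proof covers every square integrable initial vorticity and every
admissible decay rate of the forcing. The same lemmas give unique
ergodicity, equivalence on path space, and the small scale limit theorem.
\end{abstract}
\maketitle

\section{Introduction}

Consider the randomly forced vorticity equation on the $2\pi$-periodic torus
$\mathbf{T}^2$,
\begin{equation}\label{eq:SNS}
  d\omega=\big[-A\omega+F(\omega)\big]ds+dW,\qquad \omega(0)=\omega_0 .
\end{equation}
The state space $H$ consists of the real, mean zero functions
$f=\sum_{k\in\Z}f_ke^{ik\cdot x}$ with $\|f\|^2=\sum|f_k|^2<\infty$, where
$\Z=\mathbb{Z}^2\setminus\{0\}$. The operator $A$ multiplies the $k$-th mode
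by $\lambda_k=\nu|k|^\alpha$, with $\nu>0$. Thus $\alpha=2$ is the usual
viscosity and $\alpha>2$ is hyperviscosity. If $u_f=\nabla^\perp\Delta^{-1}f$
is the velocity with vorticity $f$, then $F(f)=B(f,f)$, where
\begin{equation}\label{eq:B}
  B(f,g)=-\nabla\cdot(u_f\,g),\qquad
  B(f,g)_k=-\sum_{p+q=k}\frac{p^\perp\cdot k}{|p|^2}\,f_p\,g_q .
\end{equation}
The forcing is $W=\sum_{k\in\Z}\sigma_k\beta_ke^{ik\cdot x}$. The $\beta_k$
are standard complex Brownian motions, independent apart from the relation
$\beta_{-k}=\overline{\beta_k}$. The coefficients satisfy
$\sigma_{-k}=\overline{\sigma_k}$ and, for some $K_1,K_2,l>0$,
\begin{equation}\label{eq:decay}
  K_1|k|^{-l}\le|\sigma_k|\le K_2|k|^{-l}.
\end{equation}
Dropping the nonlinearity leaves the Ornstein-Uhlenbeck process
\begin{equation}\label{eq:OU}
  dz=-Az\,ds+dW,\qquad z(0)=\omega_0,
\end{equation}
whose stationary Gaussian measure we call $\mu$. We fix $t>0$ and put
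$\XX=C([0,t];H)$. A solution of \eqref{eq:SNS} is an adapted process with
paths in $\XX$ which satisfies the equation mode by mode. For $\alpha>2$
there is exactly one, by Proposition \ref{p:solve} below.

Mattingly and Suidan \cite{MS05} asked in what sense $\omega$ and $z$ have the
same small scales. Their central result is the following
\cite[Theorem 2]{MS05}, and the purpose of this note is to prove it more
simply.

\begin{theorem}\label{t:main}
  Let $\alpha>2$. For every $t>0$ and $\omega_0\in H$, the laws of
  $\omega(t)$ and $z(t)$ on $H$ are mutually absolutely continuous.
\end{theorem}

\begin{corollary}\label{c:ergodic}
  For $\alpha>2$, equation \eqref{eq:SNS} has exactly one invariant
  probability measure, and it is equivalent to $\mu$.
\end{corollary}

When $\alpha$ is close to $2$, the drift $F(\omega)$ is too rough to be
removed by Girsanov's theorem. The idea of \cite{MS05}, credited there to work
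of Hairer and Mattingly, is to pass to an auxiliary process which has a
smoother drift and agrees with $\omega$ at time $t$. The drift chosen there is
the delayed one, $2e^{-(t-s)A}F(\omega(2s-t))$ for $s\ge t/2$. Once the
regularity of $\omega$ is known, stopping gives
$\Law(\omega(t))\ll\Law(z(t))$. The opposite relation is the expensive half.
In \cite{MS05} it comes from a limit theorem for relative entropies. This in
turn requires quantitative trapping regions, an exponential tail bound for
the enstrophy and Gaussian tail bounds for $z$.

This ``time-shifted Girsanov method'' was developed further in
\cite{MS08,MRS22}, and its sharpness is studied in \cite{HKN24}. Coe, Hairer
and Tolomeo \cite{CHT25} generalized it to reach $\alpha=2$, and some
$\alpha<2$, for forcing with an exact power law spectrum. Their argument also
uses the linearized flow, the strong Feller property and irreducibility. We
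do not prove equivalence in that range.

We keep the idea of an auxiliary process, but choose one with no delay. With
$\rho=\omega-z$, it is
\[
  y(s)=z(s)+e^{-(t-s)A}\rho(s),\qquad\text{so that}\quad y(t)=\omega(t).
\]
The advantage of this choice is that $z$ can be recovered from $y$. Indeed,
$\omega=y+\chi\rho$ with $\chi(s)=1-e^{-(t-s)A}$, so $\rho$ solves
$\dot\rho=-A\rho+F(y+\chi\rho)$. The multiplier $\chi$ lies between $0$ and
$1$ and decreases in time. As a result, the usual enstrophy estimate still
holds for this equation, which can therefore be solved for \emph{every} path
$y\in\XX$. The expensive half of the theorem then becomes the easy half applied
to the inverse map. Since only almost sure finiteness is ever needed, no
constants have to be tracked. We also avoid two conditions used in the
estimates of \cite{MS05}, namely $\sum|\sigma_k|^2<\infty$ and power law decay
of the initial modes.

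The same lemmas give the other two comparisons made in \cite{MS05}.

\begin{theorem}\label{t:path}
  Let $\alpha>4$ and $\omega_k(0)=O(|k|^{-r})$ for some $r>l+2$. Then the laws
  of $\omega$ and $z$ on $\XX$ are mutually absolutely continuous.
\end{theorem}

For the next statement, rescale the modes by setting
$\omega_k'=\sqrt2\,|k|^{\alpha/2}\omega_k/|\sigma_k|$, and define $z_k'$ in the
same way. We write $\|\cdot\|_\infty$ for the supremum over $[0,t]$.

\begin{theorem}\label{t:limit}
  Let $\alpha>1$ and let $\omega$ be a solution. Suppose either that
  $\omega_k(0)=O(|k|^{-r})$ for some $r>\max\{0,l+1-\frac\alpha2\}$, or that
  $\omega_0$ has law $\mu$ and is independent of $W$. Then
  $\|\omega_k'-z_k'\|_\infty\to0$ almost surely as $|k|\to\infty$. Hence, for
  bounded uniformly continuous $G:C([0,t];\CC^d)\to\RR$,
  \begin{equation}\label{eq:weak}
    E\big|G(\omega'_{k_1},\dots,\omega'_{k_d})-G(z'_{k_1},\dots,z'_{k_d})\big|
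    \to0\quad\text{as }\min_i|k_i|\to\infty .
  \end{equation}
  When $\omega_0$ has law $\mu$, the same holds for all bounded continuous $G$
  if each mode $k$ is observed on its own time scale $s\mapsto|k|^{-\alpha}s$.
\end{theorem}

Theorems 3 and 1 of \cite{MS05} are stated without these lower bounds on $r$,
although their proofs use them, and without the change of time scale.
Appendix \ref{s:examples} shows that these provisos cannot simply be omitted.
Theorem \ref{t:main} needs no proviso.

Section \ref{s:det} contains two deterministic facts and Section \ref{s:prob}
two standard probabilistic ones. In Section \ref{s:main} we combine them to
prove Theorem \ref{t:main}. The remaining sections treat the other statements.

\section{Deterministic Estimates}\label{s:det}

By a \emph{cutoff} we mean a family $\chi=(\chi_k)_{k\in\Z}$ of nonincreasing
$C^1$ functions $\chi_k:[0,t]\to[0,1]$ with $\chi_{-k}=\chi_k$. It acts on
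$\XX$, with norm at most one, by $(\chi\rho)_k(s)=\chi_k(s)\rho_k(s)$. Given a
path $y$, we study
\begin{equation}\label{eq:rho}
  \dot\rho=-A\rho+F(y+\chi\rho),\qquad\rho(0)=0 .
\end{equation}
For $\chi=1$ and $y=z$ this is the equation for $\omega-z$. Throughout, we
abbreviate
\[
  w=y+\chi\rho,\qquad f=F(w).
\]

\begin{proposition}\label{p:solve}
  Let $\alpha>2$ and let $\chi$ be a cutoff. For every $y\in\XX$, equation
  \eqref{eq:rho} has a unique solution $\rho=R_\chi(y)$ in $\XX$. The map
  $R_\chi:\XX\to\XX$ is continuous, and $\rho(s)$ depends only on the
  restriction of $y$ to $[0,s]$.
\end{proposition}

\begin{proof}
  Let $b>1$. In two dimensions, $H^{b-1}\subset L^{p_2}$ for some
  $p_2\in(2,\infty)$, and $H^1\subset L^{p_1}$ for every finite $p_1$. Taking
  $1/p_1+1/p_2=1/2$, we get
  \begin{equation}\label{eq:tri}
    |\langle B(w,g),v\rangle|=|\langle g,u_w\cdot\nabla v\rangle|
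    \le\|g\|\,\|u_w\|_{L^{p_1}}\|\nabla v\|_{L^{p_2}}
    \le C\|w\|\,\|g\|\,\|v\|_{H^b}.
  \end{equation}
  Since $u_w$ is divergence free, $\langle B(w,v),v\rangle=0$ for smooth $v$,
  and so for all $v\in H^b$.

  With $b=\alpha/2$, \eqref{eq:tri} says that
  $\|A^{-1/2}B(w,g)\|\le C\|w\|\|g\|$. Hence
  \begin{equation}\label{eq:smooth}
    \|e^{-sA}B(w,g)\|\le Cs^{-1/2}\|w\|\,\|g\| .
  \end{equation}
  Picard iteration in Duhamel's formula therefore solves \eqref{eq:rho} from
  any starting time $a$, uniquely and continuously in the data, on an interval
  whose length depends only on bounds for $\|\rho(a)\|$ and $\sup\|y\|$. It
  remains to bound any solution on a subinterval $[0,T]$ in terms of $t$ and
  $\sup\|y\|$.

  Put $v=\chi\rho$. Since $\dot\chi_k\le0$ and $|v_k|^2\le\chi_k|\rho_k|^2$,
  \[
    \frac{d}{ds}\big(\chi_k|\rho_k|^2\big)
    =\dot\chi_k|\rho_k|^2-2\lambda_k\chi_k|\rho_k|^2+2\Re(f_k\overline{v_k})
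    \le-2\lambda_k|v_k|^2+2\Re(f_k\overline{v_k}).
  \]
  Integrate in time. As
  $2|f_kv_k|\le\lambda_k|v_k|^2+\lambda_k^{-1}|f_k|^2$, we first see that
  $\int_0^T\|A^{1/2}v\|^2\le\int_0^T\|A^{-1/2}f\|^2<\infty$. We may thus sum
  over $k$ and use the cancellation:
  \[
    \|v(s)\|^2+2\int_0^s\|A^{1/2}v\|^2\le2\int_0^s\langle B(w,y+v),v\rangle
    =2\int_0^s\langle B(w,y),v\rangle .
  \]
  By \eqref{eq:tri} and Young's inequality, it follows that
  \[
    \|v(s)\|^2\le C\int_0^s\|y\|^2\big(\|y\|^2+\|v\|^2\big).
  \]
  Gronwall's lemma bounds $v$, and hence $w=y+v$. Duhamel's formula and
  \eqref{eq:smooth} then bound $\rho$.
\end{proof}

Next we show that $f$ is essentially only one derivative rougher than $y$. Let
$I$ be either $[0,t]$ or $(0,t]$. We say that a path $g$ \emph{has order
$\gamma$ on $I$} if
\[
  \sup_{s\in J}|g_k(s)|=O(|k|^{-\gamma+\epsilon})
  \quad\text{for every $\epsilon>0$ and every compact $J\subset I$.}
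\]
Control of the individual modes by a power law goes back, in this context, to
\cite{MSi99,MS05}. A plain bootstrap is enough for us.

\begin{lemma}\label{l:order}
  Let $\alpha>1$, and suppose that \eqref{eq:rho} holds mode by mode with
  $w\in\XX$. Then
  \begin{equation}\label{eq:crude}
    \sup_{[0,t]}\big(|f_k|+\lambda_k|\rho_k|\big)=O(|k|).
  \end{equation}
  If $y$ has order $\gamma>0$ on $I$, then $f$ and $A\rho$ have order
  $\gamma-1$ on $I$.
\end{lemma}

\begin{proof}
  From \eqref{eq:B} and from Duhamel's formula, for $0\le a\le s\le t$,
  \begin{align}
    |f_k|&\le2|k|\sum_{p+q=k,\ |p|\le|q|}\frac{|w_p|\,|w_q|}{|p|},
      \label{eq:fk}\\
    \lambda_k|\rho_k(s)|&\le e^{-\lambda_k(s-a)}\lambda_k|\rho_k(a)|
      +\sup_{[a,s]}|f_k| .\label{eq:rhok}
  \end{align}
  The Cauchy-Schwarz inequality in \eqref{eq:fk}, followed by \eqref{eq:rhok}
  with $a=0$, gives \eqref{eq:crude}.

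  Suppose that $f$ and $A\rho$ have order $m-1$ on $I$ for some $m\ge0$. We
  have just checked this for $m=0$. Then $w=y+\chi\rho$ has order
  $n=\min\{\gamma,m+\alpha-1\}>0$ on $I$. In \eqref{eq:fk} we have
  $|q|\ge|p|$ and $|q|\ge|k|/2$. So for $0<2\epsilon<n$, on a compact
  $J\subset I$,
  \[
    |w_q|\le C|q|^{\epsilon-n}\le C|p|^{-\epsilon}|k|^{2\epsilon-n},
    \qquad
    |f_k|\le C|k|^{1+2\epsilon-n}\sum_p\frac{|w_p|}{|p|^{1+\epsilon}} .
  \]
  The last sum is at most $C\|w\|$, so $f$ has order $n-1$ on $I$. By
  \eqref{eq:rhok}, so does $A\rho$. Here we take $a=0$ if $I=[0,t]$. If
  $I=(0,t]$ we take $a=\frac12\min J$, and then the first term in
  \eqref{eq:rhok} decays faster than any power of $|k|$, by \eqref{eq:crude}.
  Thus $m$ may be replaced by $n$. After finitely many steps we reach
  $\gamma$.
\end{proof}

\section{Probabilistic Lemmas}\label{s:prob}

Both lemmas of this section concern only the linear equation.

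\begin{lemma}\label{l:OU}
  Almost surely, $\zeta(s)=z(s)-e^{-sA}\omega_0$ has order $l+\frac\alpha2$ on
  $[0,t]$. Consequently $z$ has order $l+\frac\alpha2$ on $(0,t]$, and
  $z\in\XX$ if $\alpha\ge2$.
\end{lemma}

\begin{proof}
  Fix $a\in(0,\frac12)$ and let $M_k$ be the $a$-H\"older seminorm of $\beta_k$
  on $[0,t]$. Integration by parts gives
  \[
    |\zeta_k(s)|=|\sigma_k|\,\Big|e^{-\lambda_ks}\beta_k(s)
    +\int_0^s\lambda_ke^{-\lambda_k\tau}
    \big(\beta_k(s)-\beta_k(s-\tau)\big)d\tau\Big|
    \le C|\sigma_k|\lambda_k^{-a}M_k .
  \]
  The $M_k$ are identically distributed and have all moments. By the
  Borel-Cantelli lemma, $M_k=O(|k|^\epsilon)$ almost surely for each
  $\epsilon>0$. Letting $a\uparrow\frac12$ along a sequence proves the first
  claim. The modes of $e^{-sA}\omega_0$ decay faster than any power away from
  $s=0$, which gives the second. If $\alpha\ge2$, then $l+\frac\alpha2>1$, so
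  the Fourier series of $\zeta$ converges in $H$ uniformly in time.
\end{proof}

We use Girsanov's theorem in its basic form \cite[Chapter 10]{DZ92}. Suppose
that the processes $b_k=\overline{b_{-k}}$ are progressively measurable and
that $\sum_k\int_0^t|b_k|^2$ is bounded by a constant. Then there is an
equivalent probability measure under which $(\beta_k+\int_0^\cdot b_k)_k$ has
the original law of $(\beta_k)_k$. The following one-sided consequence is
classical; compare \cite[Theorem 7.4]{LS01}.

\begin{lemma}\label{l:Girsanov}
  Let $\alpha\ge2$. Let $g$ be an adapted process with paths in $\XX$, with
  $C^1$ modes, and with $g(0)=0$. Put $h=\dot g+Ag$. If
  \begin{equation}\label{eq:CM}
    \sum_k|\sigma_k|^{-2}\int_0^t|h_k(s)|^2ds<\infty\quad\text{almost surely,}
  \end{equation}
  then $\Law(z+g)\ll\Law(z)$ on $\XX$.
\end{lemma}

\begin{proof}
  Let $\tau_n$ be the first time $s$ at which
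  $\sum_k|\sigma_k|^{-2}\int_0^s|h_k|^2$ reaches $n$, or $t$ if there is no such
  time. Let $z^n$ solve \eqref{eq:OU} with $\beta_k(s)$ replaced by
  $\beta_k(s)+\int_0^{s\wedge\tau_n}h_k/\sigma_k$. By Girsanov's theorem,
  $\Law(z^n)\ll\Law(z)$. Almost surely $z+g=z^n$ for some $n$. So if
  $P(z\in N)=0$, then $P(z+g\in N)\le\sum_nP(z^n\in N)=0$.
\end{proof}

\section{Absolute Continuity and Ergodicity}

\subsection{The Time $t$ Marginals when $\alpha>2$}\label{s:main}

We prove Theorem \ref{t:main}. Let $\theta_k(s)=e^{-\lambda_k(t-s)}$. Both $1$
and $1-\theta$ are cutoffs, so Proposition \ref{p:solve} lets us define two
continuous, nonanticipating maps of $\XX$ to itself:
\[
  \Phi(y)=y+\theta R_1(y),\qquad\Psi(y)=y-\theta R_{1-\theta}(y).
\]
Since $\omega=z+R_1(z)$ and $\theta(t)=1$, we have $\Phi(z)(t)=\omega(t)$. It
is therefore enough to show that $\Phi(z)$ and $z$ have equivalent laws on
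$\XX$.

\smallskip
\emph{Step 1: $\Phi\circ\Psi$ is the identity.} Let $\rho=R_{1-\theta}(y)$.
Then $y+(1-\theta)\rho=\Psi(y)+\rho$, so $\rho$ also solves \eqref{eq:rho} with
cutoff $1$ and input $\Psi(y)$. By uniqueness, $R_1(\Psi(y))=\rho$. Hence
$\Phi(\Psi(y))=\Psi(y)+\theta\rho=y$.

\smallskip
\emph{Step 2: the laws of $\Phi(z)$ and $\Psi(z)$ are both absolutely
continuous with respect to that of $z$.} Each of these processes has the form
$z+g$ with $g=\pm\theta\rho$, where $\rho$ solves \eqref{eq:rho} with $y=z$ and
one of the two cutoffs. Since $\dot\theta_k=\lambda_k\theta_k$,
\[
  h_k=\dot g_k+\lambda_kg_k=\pm\,\theta_k\,(f_k+\lambda_k\rho_k).
\]
We check \eqref{eq:CM}, allowing the constants to be random. On $[0,t/2]$, the
bound \eqref{eq:crude} gives $|h_k|\le C|k|e^{-\lambda_kt/2}$, so this interval
makes a finite contribution. On $[t/2,t]$, Lemmas \ref{l:OU} and \ref{l:order}
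give $|h_k|\le C\theta_k|k|^{1-l-\alpha/2+\epsilon}$. Using \eqref{eq:decay}
and $\int_0^t\theta_k^2\le1/(2\lambda_k)$, we obtain
\begin{equation}\label{eq:sum}
  \sum_k|\sigma_k|^{-2}\int_{t/2}^t|h_k|^2
  \le C\sum_k|k|^{2l}\,|k|^{-\alpha}\,|k|^{2-2l-\alpha+2\epsilon}
  =C\sum_{k\in\Z}|k|^{2-2\alpha+2\epsilon}.
\end{equation}
This is finite for $0<\epsilon<\alpha-2$, and Lemma \ref{l:Girsanov} applies.

\smallskip
\emph{Step 3: conclusion.} Step 2 includes $\Law(\Phi(z))\ll\Law(z)$.
Conversely, let $N\subset\XX$ be a Borel set with $P(\Phi(z)\in N)=0$. Then
$\Phi^{-1}(N)$ is a null set for the law of $z$. By Step 2, it is also null for
the law of $\Psi(z)$. By Step 1,
\[
  P(z\in N)=P\big(\Psi(z)\in\Phi^{-1}(N)\big)=0 .
\]
This proves Theorem \ref{t:main}. \qed

\subsection{Path Space when $\alpha>4$}

For Theorem \ref{t:path}, repeat the argument with $\theta=1$. It then reduces
to the familiar device of exchanging the roles of the two equations, as in
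\cite{Fe08}. Now $\Phi(z)=\omega$ on all of $[0,t]$, Steps 1 and 3 are
unchanged, and $h=\pm f$ in Step 2. By Lemma \ref{l:OU}, $z$ has order
$\gamma=\min\{r,l+\frac\alpha2\}>l+2$ on $[0,t]$. By Lemma \ref{l:order}, the
sum in \eqref{eq:CM} is at most $C\sum_k|k|^{2l+2-2\gamma+2\epsilon}$, which is
finite for small $\epsilon$. \qed

\subsection{The Invariant Measure}

We prove Corollary \ref{c:ergodic}. Under both $\Law(z(t))$ and $\mu$, the
modes in a half lattice are independent Gaussians. The ratio of their variances
is $1-e^{-2\lambda_kt}$, and their means differ by
$O(|k|^{l+\alpha/2}e^{-\lambda_kt})$ standard deviations. These discrepancies
are square summable, so the two measures are equivalent by Kakutani's theorem.
By Theorem \ref{t:main}, every transition measure of \eqref{eq:SNS} is
equivalent to $\mu$, and hence so is every invariant probability measure.
Distinct ergodic measures are mutually singular, so there is at most one
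invariant probability measure.

Existence follows from the usual compactness argument, as in \cite{Fl94}. The
semigroup is Feller because $R_1$ is continuous. For $\omega_0=0$, It\^o's
formula for the kinetic energy $\sum|k|^{-2}|\omega_k|^2$ gives
\[
  \frac1T\,E\int_0^T\sum_k|k|^{\alpha-2}|\omega_k|^2ds
  \le C\sum_k|k|^{-2}|\sigma_k|^2<\infty\qquad\text{for all }T>0.
\]
To justify this, sum over $|k|\le n$, stop when $\|\omega\|$ reaches $M$, and
let first $n$ and then $M$ tend to infinity. By \eqref{eq:tri} with $b=2$, the
nonlinear term converges boundedly to a multiple of
$\langle\omega,u_\omega\cdot\nabla\Delta^{-1}\omega\rangle=0$. Since
$H^{\alpha/2-1}$ is compactly embedded in $L^2$, the time averaged laws are
tight, and the Krylov-Bogoliubov theorem applies. \qed

\section{The Small Scale Limit}

We prove Theorem \ref{t:limit}. If $\omega_0$ has law $\mu$, then by the
Borel-Cantelli lemma $\omega_k(0)=O(|k|^{-r})$ almost surely for every
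$r<l+\frac\alpha2$. As $\alpha>1$, Lemma \ref{l:OU} shows in both cases that
$z$ has some positive order $\gamma>l+1-\frac\alpha2$ on $[0,t]$. Lemma
\ref{l:order}, with $\chi=1$, $y=z$ and $w=\omega$, shows that $\omega-z$ has
order $\gamma+\alpha-1$ there. Thus, almost surely,
\[
  \|\omega_k'-z_k'\|_\infty=O\big(|k|^{\,l+1-\alpha/2-\gamma+\epsilon}\big),
\]
which tends to zero for small $\epsilon$. Bounded convergence gives
\eqref{eq:weak}.

In the stationary case, the law of $s\mapsto z_k'(|k|^{-\alpha}s)$ does not
depend on $k$. The $d$-tuples of these paths therefore lie, with probability as
close to one as we wish, in a fixed compact set $K$. For continuous $G$, we
have $|G(x)-G(\tilde x)|\to0$ as $\|x-\tilde x\|_\infty\to0$, uniformly over
$x\in K$. This gives the last assertion. \qed

\section{Concluding Remarks}

The condition $\alpha>2$ entered the proof of Theorem \ref{t:main} in two
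places: it allowed $b=\alpha/2$ in \eqref{eq:tri}, and it made the sum
\eqref{eq:sum} converge. That sum is the same power count as in \cite{MS05}.
The new ingredient is the pair $\Phi,\Psi$, together with the observation that
a decreasing cutoff contributes a term of the right sign to the enstrophy
estimate. With it, the two directions of absolute continuity follow from a
single computation.

\appendix
\section{On the Hypotheses of Theorems \ref{t:path} and \ref{t:limit}}
\label{s:examples}

These two examples are not used above. Fix $\alpha\ge2$, let $\omega$ be a
solution, and put $\rho=\omega-z$. For the modes considered below, $z_k'$ is a
fixed Ornstein-Uhlenbeck process run for a time $|k|^\alpha t$, so
$\|z_k'\|_\infty\to\infty$ in probability.

\smallskip
\emph{The decay of the initial data must depend on $l$.} Let $l\ge2$. Set
$\omega_k(0)=|k|^{-2}$ for $k=\pm(1,0)$ and $k=\pm(0,j)$, $j\ge2$, and
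$\omega_k(0)=0$ otherwise. These data satisfy the hypotheses stated in
\cite[Theorems 1 and 3]{MS05}. By Lemmas \ref{l:OU} and \ref{l:order}, $\omega$
has order $2$ on $[0,t]$. Together with the equation and the bound on $M_k$ in
the proof of Lemma \ref{l:OU}, this gives
\[
  |\omega_k(s)-\omega_k(0)|\le C\min\{|k|^{-3/2},\,s^{1/3}|k|^\alpha\}.
\]
Hence $\|\omega(s)-\omega_0\|\le Cs^a$, with $a>0$ depending only on $\alpha$,
and so $|F(\omega(s))_k-F(\omega_0)_k|\le C|k|s^a$.

Now restrict to $k=(1,j)$, for which $F(\omega_0)_k=-(j-j^{-1})j^{-2}$. Fix
$N>\max\{\alpha,2/a\}$. Duhamel's formula gives
$|\rho_k(|k|^{-N})|\ge\frac12|k|^{-N-1}$ for large $j$. If $l>N+2$, then almost
surely, for all large $j$,
\[
  \|z_k'\|_\infty\le|k|\qquad\text{and}\qquad\|\omega_k'\|_\infty\ge|k|^2 .
\]
So the laws of $\omega$ and $z$ on $\XX$ are mutually singular. Moreover, along
a sparse sequence $k_n$, the two norms lie with probability at least $\frac12$
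in intervals $I_n$ and $J_n$ respectively, where all these intervals are at
distance at least one from each other. Take a bounded Lipschitz $\varphi$ equal
to $0$ on each $I_n$ and to $1$ on each $J_n$. Then
$G(x)=\varphi(\|x\|_\infty)$ violates \eqref{eq:weak}.

\smallskip
\emph{Without the change of time scale, continuity of $G$ is not enough.} Let
$\omega_0$ have law $\mu$. Then $\Re\dot\rho_k(0)=\Re F(\omega_0)_k$ is a
nontrivial quadratic form in independent Gaussians, so it is almost surely
nonzero. Choose $s_k$ with $P(\Re\rho_k(s_k)\ne0)>\frac12$, and put
$G_{k,c}(x)=\exp(ic\Re x(s_k))$. As $M\to\infty$, the average of
$E|G_{k,c}(\omega_k')-G_{k,c}(z_k')|^2$ over $c\in[0,M]$ tends to
$2P(\Re\rho_k(s_k)\ne0)$. So this expectation exceeds $1$ for some $c=c_k$.

By Theorem \ref{t:limit}, $\|\omega_k'\|_\infty$ also tends to infinity in
probability. Along a sparse sequence $k_n$, both norms therefore lie in $I_n$
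with probability at least $\frac78$, where the $I_n$ are disjoint compact
intervals tending to infinity. By Tietze's theorem, there is a bounded
continuous complex $G$ with $G(x)=G_{k_n,c_{k_n}}(x)$ whenever
$\|x\|_\infty\in I_n$. Then $E|G(\omega_{k_n}')-G(z_{k_n}')|\ge\frac14$, so the
real or the imaginary part of $G$ violates \eqref{eq:weak}.

\end{document}
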